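\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\cE{\mathcal E}
\newcommand\cA{\mathcal A}
\newcommand\tG{\tilde{\mathcal G}}
\newcommand\db{\bar\partial}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Generalized analytic functions with contour poles and two-dimensional inverse scattering above the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inverse scattering for the two-dimensional Schr\"odinger equation at a fixed energy when the Faddeev $\db$-data are singular. We prove that at any negative energy which is not an eigenvalue these data determine a real rapidly decreasing potential uniquely. Nothing is assumed about the size of the potential or about the singular set. The eigenfunctions are recovered as the unique solutions of a generalized analytic function problem with poles. We also give a version of this result at positive energy. Uniqueness fails at multiple eigenvalues, and at zero energy it fails even for smooth compactly supported potentials.
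\end{abstract}

\section{Introduction}

We consider the Schr\"odinger equation
\begin{equation}\label{schr}
-\nabla^2\psi+v(x)\psi=E\psi,\qquad x\in\RR^2,
\end{equation}
at a fixed real energy $E$, where
\begin{equation}\label{class}
v\ \mbox{is real-valued},\qquad (1+|x|)^Nv\in L^\infty(\RR^2)\ \ \mbox{for all}\ N.
\end{equation}
The Faddeev eigenfunctions $\psi(x,s)$ of (\ref{schr}) depend on a complex spectral parameter $s$; see \cite{F} and Section~\ref{s2}. In this parameter they are generalized analytic functions in the sense of \cite{Vek}:
\begin{equation}\label{vekua}
\partial_{\bar s}\psi=b(s)\,\bar\psi.
\end{equation}
The coefficient $b$, called the $\db$-data, is a nonlinear analog of the Fourier transform of $v$.

\begin{problem}\label{p1}
Find $v$ from the function $b$ given at one energy $E<0$.
\end{problem}

Grinevich and S.P.~Novikov \cite{GN} treated this problem for energies below the ground state, where $b$ is regular; see also \cite{N}. For $E>0$ one adds the scattering amplitude to the data. This version was solved for potentials which are small in comparison with $E$; see \cite{GM}, \cite{N}. For the regular case at $E=0$, see \cite{Nach}.

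In general, $b$ and $\psi$ are fractions whose denominator is a Fredholm determinant $\Delta(s)$. Above the ground state $\Delta$ has zeros, typically along contours. Then $b$ is not locally integrable, and the Liouville theorem on which the above works rest is not available. Solvability conditions at simple contour poles were proposed in \cite{GN}. Grinevich and R.G.~Novikov \cite{GR16} showed that a simple pole satisfying these conditions can be removed locally by a Moutard-type transform. In \cite{GR19} they stated Problem~\ref{p1} in the above form and carried out the removal globally for point potentials. To our knowledge, even uniqueness in Problem~\ref{p1} above the ground state has remained open.

Other results for large potentials use different data and stronger localization. For compactly supported $v$, Riemann--Hilbert problems with additional data on curves enclosing the singular set were studied in \cite[Section 8]{N} and \cite{LNV}; their unique solvability was obtained generically in \cite{LNV}. Uniqueness from the Dirichlet-to-Neumann map was proved in \cite{Buk}, and for $L^p$ potentials, $p>1$, in \cite{CW}, \cite{Fe}. The scattering amplitude at one energy determines potentials decaying faster than any Gaussian \cite{GST}, but not potentials of class (\ref{class}) \cite{GR95}.

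We prove the following for potentials of class (\ref{class}):
\begin{itemize}
\item If $E<0$ is not an eigenvalue, then $b$ determines $v$. For $E>0$, the function $b$ and the scattering amplitude determine $v$ under a condition which holds for almost every coupling constant; see Theorem~\ref{t1}.
\item Off the boundary circle of the spectral domain all zeros of $\Delta$ have finite order. Every singularity of $b$, however degenerate, is locally a Moutard-type transform of a smooth coefficient; see Theorem~\ref{t2}.
\item Under the same conditions as in the first item, for every $x$ the function $\psi(x,\cdot)$ is the only solution of a global problem for (\ref{vekua}) posed in terms of the data; see Theorem~\ref{t3}.
\item Uniqueness fails whenever $E<0$ is a multiple eigenvalue. At $E=0$ it fails in $C_0^\infty(\RR^2)$; see Theorem~\ref{t4}.
\end{itemize}
We do not settle the case of a simple eigenvalue, and we do not address stability or characterization of the data.

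Several ingredients are known. The $\db$-equations for generalized scattering data and the relations between these data on the boundary circle go back to \cite{HN}, \cite{GN}, \cite{GR95}; relations of this kind were used in \cite{KN} to exclude localized solitons. Deriving uniqueness from a bilinear identity with a dual solution is a familiar device of soliton theory \cite{DKJM}. The similarity principle at infinite frequency is also used in \cite{Fe}. Our contribution is to carry these relations through an arbitrary singular set.

\section{Faddeev functions}\label{s2}

\subsection{Green function}

Let $E\ne0$. After a dilation, $E=-4\epsilon$ with $\epsilon=\pm1$. We put $z=x_1+ix_2$,
$$
\Sigma=\{s=t+i\theta:\ t\ge0,\ \theta\in\RR/2\pi\mathbb Z\},\qquad T=\{t=0\},\qquad \lambda=\exp s,
$$
$$
e(x,s)=\exp(\lambda z+\epsilon\bar z/\lambda)=\exp(\eta y_1+i\xi y_2),\qquad e^+=1/e,
$$
where $y_1+iy_2=\lambda z/|\lambda|$, $\eta=|\lambda|+\epsilon/|\lambda|$, $\xi=|\lambda|-\epsilon/|\lambda|$. The region $|\lambda|<1$ carries the complex conjugate functions and is not needed. We write
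$$
\partial=\partial_s,\quad \db=\partial_{\bar s},\quad \{F\}=F\,ds+\bar F\,d\bar s,\quad \langle u,q\rangle=\frac1{4\pi}\int uq\,dx.
$$
\emph{Smooth} means $C^\infty$ in $(t,\theta)$ up to $T$. A function is \emph{flat} at a point if it vanishes there with all its derivatives.

The Faddeev Green function of $\nabla^2+E$ is
$$
G(x,s)=\frac1{2\pi}\int_\RR\exp(ipy_2)\,\Gamma\,dp,\qquad
\Gamma=\begin{cases}-\exp(-m|y_1|)/(2m),&|p|>\xi,\\ \mathbf 1_{y_1>0}\,\sinh(my_1)/m,&|p|<\xi,\end{cases}
$$
where $m=\sqrt{p^2+4\epsilon}$. It is real, $G(-x,s)=G(x,s+i\pi)$, and
\begin{equation}\label{Gneg}
G(x,s)=-\frac1{2\pi}\Re\int_t^\infty e(x,\tau+i\theta)\,d\tau\quad\mbox{for}\ y_1<0.
\end{equation}
This gives the classical formula
\begin{equation}\label{dG}
dG=\{e\}/4\pi
\end{equation}
for $y_1<0$. It holds for all $x$, since a difference of two fundamental solutions is real-analytic.

The function $g=G/|e|$ satisfies
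\begin{align}
&|g|\le C(|y_1|+|y_1|^{-1/4})&&\mbox{for bounded}\ t,\label{g1}\\
&\|g*q\|_{L^\infty}\le C|\lambda|^{-1/2}\|(1+|x|)q\|_{L^2}&&\mbox{for}\ t\ge1.\label{g2}
\end{align}
Indeed, by (\ref{Gneg}) the part $|p|>\xi$ contributes at most $C(1+\log_+|y_1|^{-1})$ to $|g|$, and the part $|p|<\xi$ contributes at most $C|y_1|$. For $t\ge1$ we have $|\Gamma|\exp(-\eta y_1)\le C/(\eta+|p|)$, so (\ref{g2}) follows from the Cauchy--Schwarz inequality and the Plancherel theorem in $y_2$.

\subsection{Eigenfunctions and generalized scattering data}\label{s22}

Let $w=|v|^{1/2}+\exp(-|x|)$ and $X_s=\{u:\ wu/|e|\in L^2(\RR^2)\}$. We identify $X_s$ with $L^2$ by this weight, and we also denote by $G$ the convolution with $G(\cdot,s)$. Since $\log|e|$ is linear in $x$, formula (\ref{dG}) shows that the $s$-derivatives of $g$ obey (\ref{g1}) up to polynomial factors. Hence $Gv$ is a smooth family of Hilbert--Schmidt operators on $X_s$. Moreover, if $u\in X_s$ is smooth in $s$, then $Gvu/|e|$ and its $s$-derivatives are continuous and polynomially bounded in $x$. Thus the integral equations below can be differentiated pointwise.

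Let
$$
M=1-Gv,\qquad \Delta(s)={\det}_2M,\qquad \cE=\{s\in\Sigma:\ \Delta(s)=0\}.
$$
By Fredholm theory \cite[Chapter 9]{Sim}, $M$ is invertible exactly off $\cE$, and $\Delta$ and $\Delta M^{-1}$ are smooth on $\Sigma$. By (\ref{g2}), $\cE$ is compact. The Faddeev eigenfunction is $\psi=M^{-1}e$, and
\begin{equation}\label{asym}
\psi/e=1+O(|\lambda|^{-1/2})\quad\mbox{as}\ t\to\infty,\ \mbox{uniformly in}\ x,\theta.
\end{equation}

Put $e_k=\partial^ke$ and $e_k^+=\partial^ke^+$. A \emph{packet} $p$ is a finite linear combination of $e_k$, $\bar e_k$ whose coefficients are smooth functions of $s$. A \emph{dual packet} $p^+$ is formed from $e_k^+$, $\overline{e_k^+}$ in the same way. We define
$$
\psi[p]=M^{-1}p,\qquad \psi^+[p^+]=(1-G^tv)^{-1}p^+,\qquad \psi^+=\psi^+[e^+],
$$
$$
h(p^+,p)=\langle p^+,v\psi[p]\rangle=\langle v\psi^+[p^+],p\rangle,
$$
$$
a_{jk}=h(e_j^+,e_k),\qquad b_{jk}=h(\overline{e_j^+},e_k),\qquad b=b_{00}.
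$$
The functions $\Delta h(p^+,p)$ are smooth. The transpose $G^t$ is $G$ at $s+i\pi$. So $\cE$ is invariant under this shift, $\psi^+(x,s)=\psi(x,s+i\pi)$, $b(s+i\pi)=\overline{b(s)}$, and every statement below has a dual version.

Differentiating $\psi[p]=p+Gv\psi[p]$ and using (\ref{dG}), we obtain for real-valued $p$, $p^+$:
\begin{align}
d\psi[p]&=\psi[dp]+\{\psi\,h(e^+,p)\},\label{dpsi}\\
dh(p^+,p)&=h(dp^+,p)+h(p^+,dp)+\{h(p^+,e)h(e^+,p)\}.\label{dh}
\end{align}
In particular, (\ref{vekua}) holds off $\cE$, and
\begin{equation}\label{dpsik}
\partial\psi[e_k]=\psi[e_{k+1}]+a_{0k}\psi,
\end{equation}
\begin{equation}\label{rec}
\db a_{jk}=\overline{b_{j0}}\,b_{0k},\qquad
\partial b_{jk}=b_{j,k+1}+b_{j0}a_{0k},\qquad
\db b_{jk}=b_{j+1,k}+\overline{a_{j0}}\,b_{0k}.
\end{equation}

We use the similarity principle \cite[Chapter III]{Vek} in the following form. A bounded continuous solution of $\db F=u\bar F$ in a disc or a punctured disc, with $u\in L^p$, $p>2$, is the product of a holomorphic function and a continuous function without zeros in the whole disc.

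\subsection{The boundary circle}

Let $E<0$. On $T$ the function $e$ is real, and $G$ equals $G^0=-K_0(2|x|)/2\pi$. Hence $\psi$ is real on $T\setminus\cE$. Also $\overline{e_j^+}=(-1)^je_j^+$ on $T$, so
\begin{equation}\label{ab}
a_{jk}=(-1)^jb_{jk}\quad\mbox{on}\ T\setminus\cE.
\end{equation}

Let $E>0$. We write $e(\sigma)=e(\cdot,i\sigma)$ and $I_\theta=[\theta-\pi,\theta]$. At $s=i\theta$ we have
\begin{equation}\label{Gout}
Gq=G^{out}q+i\int_{I_\theta}e(\sigma)\langle e^+(\sigma),q\rangle\,d\sigma,\qquad G^{out}=-\frac i4H_0^{(1)}(2|x|).
\end{equation}
The operator $1-G^{out}v$ is invertible \cite{Ag}. Put
$$
\varphi(\sigma)=(1-G^{out}v)^{-1}e(\sigma),\qquad \cA(\sigma',\sigma)=\langle e^+(\sigma'),v\varphi(\sigma)\rangle.
$$
Up to normalization, $\cA$ is the classical scattering amplitude. For $s=i\theta\notin\cE$ let $h_\theta(\sigma',\sigma)=\langle e^+(\sigma'),vM^{-1}e(\sigma)\rangle$. Then (\ref{Gout}) gives Faddeev's relations
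\begin{align}
M^{-1}e(\sigma)&=\varphi(\sigma)+i\int_{I_\theta}\varphi(\tau)h_\theta(\tau,\sigma)\,d\tau,\label{F1}\\
h_\theta(\sigma',\sigma)&=\cA(\sigma',\sigma)+i\int_{I_\theta}\cA(\sigma',\tau)h_\theta(\tau,\sigma)\,d\tau,\label{F2}\\
\partial_\theta h_\theta(\sigma',\sigma)&=i\big[h_\theta(\sigma',\tau)h_\theta(\tau,\sigma)\big]_{\tau=\theta-\pi}^{\tau=\theta}.\label{F3}
\end{align}

By \emph{the data} we mean $b$ if $E<0$, and the pair $(b,\cA)$ if $E>0$. Two functions $b$ are regarded as equal if they coincide wherever both are defined. We use the condition
\begin{equation}\label{H}
\mbox{the restriction}\ \Delta|_T\ \mbox{has no zeros of infinite order.}\tag{H}
\end{equation}

\begin{proposition}\label{pr1}
Let $v$ satisfy (\ref{class}).
\begin{enumerate}
\item For $E<0$, condition (\ref{H}) holds if and only if $E$ is not an eigenvalue of $-\nabla^2+v$ in $L^2(\RR^2)$. In this case $\cE\cap T=\emptyset$.
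\item For $E>0$, the potential $\gamma v$ satisfies (\ref{H}) for almost every $\gamma\in\RR$.
\item The data determine whether (\ref{H}) holds. For $E>0$ they also determine $\cE\cap T$ and $h_\theta$.
\end{enumerate}
\end{proposition}

Proposition~\ref{pr1} is proved in Section~\ref{s4}.

\section{Inverse scattering with singular data}

\subsection{Uniqueness}

\begin{theorem}\label{t1}
Let $v_1$, $v_2$ satisfy (\ref{class}) and have the same data at an energy $E\ne0$. Suppose that $v_1$ satisfies (\ref{H}); for $E<0$ this means only that $E$ is not an eigenvalue of $-\nabla^2+v_1$. Then $v_1=v_2$ almost everywhere.
\end{theorem}

Theorem~\ref{t1} is proved in Section~\ref{s6}.

\subsection{Structure of the singularities}

\begin{theorem}\label{t2}
Let $v$ satisfy (\ref{class}) and $E\ne0$.
\begin{enumerate}
\item $\Delta$ is not flat at any interior point of $\Sigma$, nor, for $E<0$, at any point of $T$. In particular, $\cE$ is nowhere dense.
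\item Near each $s_0\in\cE$ there are a smooth function $\tilde b$, a smooth column $f$ and row $f^+$ of length $n=\dim\ker M(s_0)$, and a smooth real $n\times n$ matrix $\Omega$ with $\Omega(s_0)=0$, such that
\begin{equation}\label{mout}
\begin{gathered}
\db f=\tilde b\,\bar f,\qquad \db f^+=\overline{\tilde b}\;\overline{f^+},\qquad d\Omega=-\{ff^+\},\\
b=\tilde b+\overline{f^+}\,\Omega^{-1}f.
\end{gathered}
\end{equation}
In addition, $\Delta$ is $\det\Omega$ times a smooth function without zeros.
\end{enumerate}
\end{theorem}

Formulas (\ref{mout}) describe the Moutard-type transform of \cite{GR15}, \cite{GR16} generated by the $n$ pairs $f_j$, $-if_j^+$, with matrix of potentials $i\Omega^t$. Theorem~\ref{t2} is proved in Section~\ref{s4}.

\subsection{The global problem for generalized analytic functions}

We now consider functions which are smooth on open dense subsets of $\Sigma$, and identify those which agree on such a subset. We write $F\equiv F'$ if $F-F'$ extends smoothly to the whole open set under consideration.

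For a solution $\Psi$ of $\db\Psi=b\bar\Psi$ we put
$$
\Psi_0=\Psi,\qquad \Psi_{k+1}=\partial\Psi_k-a_{0k}\Psi.
$$
We call $\Psi$ \emph{admissible} if near each point there are finitely many smooth functions $\beta_j$ such that
\begin{equation}\label{adm}
\Psi_k\equiv\sum_j(\beta_ja_{jk}+\bar\beta_jb_{jk})\quad\mbox{for all}\ k\ge0.
\end{equation}
An admissible solution is smooth off $\cE$. On $\cE$ the definition has the following meaning.

\begin{proposition}\label{pr2}
Near an interior point $s_0\in\cE$ the admissible solutions are exactly the Moutard-type transforms
\begin{equation}\label{image}
\Psi=\tilde\Psi+\varkappa\,\Omega^{-1}f,\qquad d\varkappa=\{\tilde\Psi f^+\},
\end{equation}
where $\tilde\Psi$ is a smooth solution of $\db\tilde\Psi=\tilde b\,\overline{\tilde\Psi}$, $\varkappa$ is a smooth real row, and $\tilde b,f,f^+,\Omega$ are constructed in Subsection~\ref{s42}. If $d\Delta(s_0)\ne0$, then a solution $\Psi$ is admissible near $s_0$ if and only if $\Delta\Psi$ is smooth there.
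\end{proposition}

Proposition~\ref{pr2} is proved in Section~\ref{s5}.

\begin{problem}\label{p2}
For fixed $x\in\RR^2$, find an admissible solution $\Psi$ on $\Sigma$ such that $\Psi/e(x,\cdot)\to1$ as $t\to\infty$, uniformly in $\theta$, and the following boundary condition holds.
\begin{itemize}
\item For $E<0$: $\Psi$ is real on $T$.
\item For $E>0$: there is a smooth function $\Phi$ on $T$ such that, for $i\theta\notin\cE$, the function
$$
\Phi_\theta(\sigma)=\Phi(\sigma)+i\int_{I_\theta}\Phi(\tau)h_\theta(\tau,\sigma)\,d\tau
$$
satisfies $\Phi_\theta(\theta)=\Psi(i\theta)$ and $\Phi_\theta(\theta-\pi)=\overline{\Psi(i\theta)}$.
\end{itemize}
\end{problem}

\begin{theorem}\label{t3}
Let $v$ satisfy (\ref{class}) and (\ref{H}), $E\ne0$. Then:
\begin{enumerate}
\item The data determine all $a_{jk}$, $b_{jk}$, and hence determine Problem~\ref{p2}.
\item For every $x$, Problem~\ref{p2} has exactly one solution, namely $\psi(x,\cdot)$.
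\end{enumerate}
\end{theorem}

Theorem~\ref{t3} is proved in Section~\ref{s6}. The potential is then given by
\begin{equation}\label{recon}
v=E+\nabla^2\psi/\psi\quad\mbox{for any}\ s\ \mbox{with large}\ t.
\end{equation}

\begin{remark}
Let $E<0$ and $d\Delta\ne0$ on $\cE$, so that $\cE$ consists of smooth contours. By Proposition~\ref{pr2} the functions $a_{jk}$, $b_{jk}$ are then not needed: $\psi(x,\cdot)$ is the only solution of (\ref{vekua}) which has at most simple poles on these contours, is real on $T$, and is asymptotic to $e(x,\cdot)$. This is the setting of \cite{GN}, \cite{GR16}.
\end{remark}

\subsection{Non-uniqueness}

The definitions of $G$, $\psi$, $b$ also make sense for $\epsilon=0$ and all $t\in\RR$. Up to normalization, $b$ is then the scattering transform of \cite{Nach}.

\begin{theorem}\label{t4}
\begin{enumerate}
\item Let $v$ satisfy (\ref{class}), and let $E<0$ be an eigenvalue of multiplicity at least two. Then there is a continuum of potentials satisfying (\ref{class}) with the same $b$ as $v$.
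\item At $E=0$ there is a continuum of real potentials in $C_0^\infty(\RR^2)$ with the same $b$.
\end{enumerate}
\end{theorem}

Zero-energy examples with power decay, obtained by Moutard transforms in $x$, were given in \cite{TT}. We use the same transforms. Theorem~\ref{t4} is proved in Section~\ref{s7}.

\section{Proofs of Theorem~\ref{t2} and Proposition~\ref{pr1}}\label{s4}

\subsection{Moments of null solutions}

We shall replace $v$ by real operators $\tilde v$ of two kinds: $v\mathbf 1_{|x|>r}$, and $v$ plus a finite rank operator with kernel in $C_0^\infty$. The definitions of Subsection~\ref{s22} and formulas (\ref{dpsi})--(\ref{rec}) apply to $\tilde v$, with $\tilde v^t$ in the dual objects. We mark the resulting objects by a tilde and put $\tG=\tilde M^{-1}G$.

Let $q$ be real, bounded and compactly supported. Put $F_k=\langle\tilde\psi^+[e_k^+],q\rangle$ and $F=F_0$. Where $\tilde M$ is invertible,
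\begin{equation}\label{Fq}
d(\tG q)=\{\tilde\psi F\},\qquad F_k=\langle e_k^+,\,q+\tilde v\,\tG q\rangle,
\end{equation}
$$
\db F=\overline{\tilde b}\,\bar F,\qquad \partial F_k=F_{k+1}+\tilde a_{k0}F.
$$
By the last two formulas, $F$ is flat at a point if and only if all $F_k$ vanish there.

\begin{lemma}\label{l1}
Let $s_0\in\Sigma$; if $s_0\in T$ and $E>0$, assume (\ref{H}). Suppose that $u\in X_{s_0}$ is real and that $Mu=0$ and $\langle e_k^+,vu\rangle=0$ at $s_0$ for all $k$. Then $u=0$.
\end{lemma}

\noindent\emph{Proof.} First let $s_0$ be an interior point, or let $E<0$. Take $\tilde v=v\mathbf 1_{|x|>r}$. By (\ref{g1}), (\ref{g2}), for large $r$ we have $\|G\tilde v\|\le1/2$ on all of $\Sigma$. Put $q=(v-\tilde v)u$. At $s_0$ we have $u=\tG q$ and $q+\tilde vu=vu$, so $F$ is flat at $s_0$ by (\ref{Fq}).

The similarity principle gives $F=0$ on $\Sigma$. (If $s_0\in T$, we use that $F$ is real on $T$. The reflection $F(-\bar s)=\overline{F(s)}$ extends it to a solution of an equation with locally bounded coefficient.) By (\ref{Fq}), $\tG q$ does not depend on $s$. Hence $u\in X_s$ and $Mu=0$ for all $s$. Taking $s\notin\cE$ we obtain $u=0$.

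Now let $E>0$ and $s_0\in T$. On $T$ the space $X_s$ does not depend on $s$, and $d(Mu)=-\{e\langle e^+,vu\rangle\}$. So $Mu$, as a function of $\theta$, is flat at $s_0$. The same is then true of $\Delta u=(\Delta M^{-1})Mu$, where $\Delta$ is the determinant. By (\ref{H}), $u=0$. \hfill$\square$

\subsection{Proof of item 2 of Theorem~\ref{t2}}\label{s42}

At $s_0$ the kernels of $M$ and $1-G^tv$ both have dimension $n$. Choose real $\chi_j,\chi_j^+\in C_0^\infty(\RR^2)$, $j=1,\ldots,n$, such that the $\chi_j^+$ pair nondegenerately with the first kernel and the $\chi_j$ with the second. Put
$$
Pc=\sum_jc_j\chi_j,\qquad P^+u=(\langle\chi_j^+,u\rangle)_j,\qquad \tilde v=v-PP^+.
$$
Then $\tilde M=M+GPP^+$ is invertible at $s_0$, and hence nearby. Indeed, let $\tilde Mu=0$. Pairing with $vu^+$, where $u^+=G^tvu^+$, gives $\langle u^+,PP^+u\rangle=0$. So $P^+u=0$, then $Mu=0$, and finally $u=0$.

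Define
$$
\Omega=1-P^+\tG P,\qquad f[p]=P^+\tilde\psi[p],\qquad f^+[p^+]=(\langle\tilde\psi^+[p^+],\chi_j\rangle)_j,
$$
and $f=f[e]$, $f^+=f^+[e^+]$. The first line of (\ref{mout}) follows from (\ref{vekua}) for $\tilde v$ and from (\ref{Fq}). The factorization $M=\tilde M(1-\tG PP^+)$ gives $\Omega(s_0)=0$ and the statement about $\Delta$. Inverting it, and its transpose, we obtain
\begin{equation}\label{res1}
P^+\psi[p]=\Omega^{-1}f[p],\qquad (\langle\psi^+[p^+],\chi_j\rangle)_j=f^+[p^+]\,\Omega^{-1},
\end{equation}
\begin{equation}\label{res2}
h(p^+,p)=\tilde h(p^+,p)+f^+[p^+]\,\Omega^{-1}f[p].
\end{equation}
The formula for $b$ is a particular case of (\ref{res2}).

\subsection{Proof of item 1 of Theorem~\ref{t2}}

Suppose that $\Delta$ is flat at $s_0$. Replace $\Omega$, $f$, $f^+$ by their Taylor series at $s_0$. Let $\mathbb K$ be the field of fractions of the ring of real formal power series in two variables. Then $\det\Omega=0$ in $\mathbb K$. Let $L$ and $L^+$ be the right and left kernels of $\Omega$ over $\mathbb K$; both are nonzero.

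For $c\in L$, $c^+\in L^+$ we have $c^+(\partial\Omega)c=0$. Since $\partial\Omega=-ff^+$, this reads $(c^+f)(f^+c)=0$. Therefore either $f^+c=0$ for all $c\in L$, or $c^+f=0$ for all $c^+\in L^+$. The second case is dual to the first, so we consider the first.

For $c\in L$ we then have $(d\Omega)c=0$, and hence $\Omega\,dc=0$. So $L$ is stable under both partial derivatives. Take a vector $c$ of the reduced echelon basis of $L$. Its derivatives lie in $L$ and have zero pivot entries, so they vanish. An element of $\mathbb K$ with zero derivatives is a real constant: its denominator, in lowest terms, divides its own derivatives and is therefore a unit. We have found $c\in\RR^n\setminus0$ such that the function $f^+c$ is flat at $s_0$.

Put $u=\tG Pc$ at $s_0$. As $\Omega(s_0)=0$, we have $P^+u=c$. Hence $u\ne0$, $Pc+\tilde vu=vu$ and $Mu=0$. By (\ref{Fq}) with $q=Pc$, all moments $\langle e_k^+,vu\rangle$ vanish at $s_0$. This contradicts Lemma~\ref{l1}.

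Theorem~\ref{t2} is proved.

\subsection{Proof of Proposition~\ref{pr1}}

Let $E<0$ and $s\in T$. Take $\tilde v=v\mathbf 1_{|x|>r}$ with $r$ so large that $G^0\tilde v$ is a contraction both on $X_s$ and on $L^2$. If $u=G^0vu$ in one of these spaces, then $u=\sum_{l\ge0}(G^0\tilde v)^lG^0(v-\tilde v)u$, and this series converges in both. So $\ker M$ is the eigenspace for $E$. Thus $\cE\cap T$ is $T$ if $E$ is an eigenvalue, and is empty otherwise. This proves item 1.

If $E<0$ is not an eigenvalue, then $b$ is bounded near $T$. If it is an eigenvalue, let $l\ge1$ be the least integer such that $\partial_t^l\Delta$ is not identically zero on $T$; it exists by Theorem~\ref{t2}. Near some point of $T$, $\det\Omega$ is then $t^l$ times a smooth function without zeros. By (\ref{res2}) and (\ref{rec}),
$$
\partial\log|\det\Omega|=-f^+\Omega^{-1}f=\tilde a_{00}-a_{00},\qquad
\partial\db\log|\det\Omega|=|\tilde b|^2-|b|^2.
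$$
Hence $|b|^2=l/(4t^2)+O(1)$ near this point. This proves item 3 for $E<0$.

Let $E>0$. By (\ref{Gout}), at $s=i\theta$,
$$
M=(1-G^{out}v)(1-B_\theta),\qquad B_\theta u=i\int_{I_\theta}\varphi(\sigma)\langle e^+(\sigma),vu\rangle\,d\sigma.
$$
So $\Delta(i\theta)$ is $\det(1-i\cA_\theta)$ times a smooth function without zeros, where $\cA_\theta$ is the operator on $L^2(I_\theta)$ with kernel $\cA$. In particular, (\ref{F2}) is uniquely solvable for $i\theta\notin\cE$. This proves item 3 for $E>0$.

Finally, let $D(\theta,\gamma)$ be $\Delta(i\theta)$ for the potential $\gamma v$. It is smooth, entire in $\gamma$, and $D(\theta,0)=1$. Suppose that $D(\cdot,\gamma_0)$ is flat at $\theta_0$. Let $k\ge1$ be the least integer such that $\partial_\gamma^k\partial_\theta^jD(\theta_0,\gamma_0)\ne0$ for some $j$. At this point $D_{jk}=\partial_\gamma^{k-1}\partial_\theta^jD$ satisfies $D_{jk}=\partial_\theta D_{jk}=0$ and $\partial_\gamma D_{jk}\ne0$. So $\gamma_0$ is a critical value of the function $\gamma$ on the smooth curve $\{D_{jk}=0,\ \partial_\gamma D_{jk}\ne0\}$. There are countably many such curves, and item 2 follows from Sard's theorem.

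\section{Proof of Proposition~\ref{pr2}}\label{s5}

\subsection{Admissibility and the bilinear form}

Let $\Psi$ be a solution. By (\ref{rec}) and induction on $k$, we have $\db\Psi_k=b_{0k}\bar\Psi$. Define $\Psi[p]$ for packets by linearity from $\Psi[e_k]=\Psi_k$ and $\Psi[\bar e_k]=\overline{\Psi_k}$. This is possible because the $e_k$, $\bar e_k$ are linearly independent for $t>0$. Then, for real $p$,
\begin{equation}\label{dPsi}
d\Psi[p]=\Psi[dp]+\{\Psi\,h(e^+,p)\}.
\end{equation}
Condition (\ref{adm}) says that there is a real dual packet $\beta^+$ such that
\begin{equation}\label{adm2}
\Psi[p]\equiv h(\beta^+,p)\quad\mbox{for all packets}\ p.
\end{equation}
Off $\cE$ one can take $\beta^+=0$. So for a solution which is admissible on $\Sigma$, a partition of unity gives one $\beta^+$ on all of $\Sigma$.

An \emph{admissible dual solution} $\Psi^+$ is the shift of an admissible solution by $i\pi$. It satisfies $\db\Psi^+=\bar b\,\overline{\Psi^+}$ and $\Psi^+[p^+]\equiv h(p^+,\beta)$ for some real packet $\beta$.

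\begin{lemma}\label{l2}
Let $x\in\RR^2$ and let $\chi\in C_0^\infty(\RR^2)$ be real. The solutions $\psi(x,\cdot)$ and $\langle\chi,\psi\rangle$ are admissible in the interior of $\Sigma$, and on all of $\Sigma$ if (\ref{H}) holds.
\end{lemma}

\noindent\emph{Proof.} Fix $s_0$ and work with real $u\in X_s$. Since $\ker M(s_0)$ has finite dimension, Lemma~\ref{l1} gives $N$ such that the map
$$
Ju=\big(Mu,\ (\langle e_j^+,vu\rangle)_{j\le N}\big)
$$
is injective at $s_0$. Its range is closed, because $M$ is Fredholm. So $J$ has the smooth left inverse $(J^*J)^{-1}J^*$ near $s_0$. For real $p$ we have $J\psi[p]=(p,(h(e_j^+,p))_{j\le N})$. Therefore
$$
\psi[p]=Qp+\sum_{j\le N}\big(\gamma_j\,h(e_j^+,p)+\bar\gamma_j\,h(\overline{e_j^+},p)\big),
$$
where the operator $Q$ and the vectors $\gamma_j\in X_s$ are smooth in $s$ and independent of $p$.

Substitute this into the right-hand side of $\psi[p]=p+Gv\psi[p]$ and evaluate at $x$. By (\ref{dpsik}), the functions $\Psi_k$ of $\Psi=\psi(x,\cdot)$ are $\psi[e_k](x)$. So we obtain (\ref{adm}) with $\beta_j=(Gv\gamma_j)(x)$. Pairing with $\chi$ is treated in the same way. \hfill$\square$

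\begin{lemma}\label{l3}
Let $\Psi$, $\Psi^+$ be admissible, with packets $\beta^+$, $\beta$ as above. Then the form $\{\Psi\Psi^+\}-dh(\beta^+,\beta)$ extends to a smooth closed form.
\end{lemma}

\noindent\emph{Proof.} The form $\{\Psi\Psi^+\}$ is closed where it is defined, because $\db(\Psi\Psi^+)$ is real. So we need only prove smoothness.

The function $\alpha[p]=\Psi[p]-h(\beta^+,p)$ is smooth for every packet $p$. Put $\alpha=\alpha[e]$. By (\ref{dh}) and (\ref{dPsi}), for real $p$,
$$
d\alpha[p]=\alpha[dp]+\{\alpha\,h(e^+,p)\}-h(d\beta^+,p).
$$
Taking $p=\beta$ we obtain $h(d\beta^+,\beta)\equiv\{\alpha\,h(e^+,\beta)\}$. Dually, $h(\beta^+,d\beta)\equiv\{\alpha^+h(\beta^+,e)\}$, where $\alpha^+=\Psi^+-h(e^+,\beta)$ is smooth. Now (\ref{dh}) gives
\begin{align*}
dh(\beta^+,\beta)&\equiv\{\alpha\,h(e^+,\beta)+\alpha^+h(\beta^+,e)+h(\beta^+,e)h(e^+,\beta)\}\\
&=\{\Psi\Psi^+-\alpha\alpha^+\}\equiv\{\Psi\Psi^+\}.\tag*{$\square$}
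\end{align*}

\subsection{Description by Moutard-type transforms}

We work in a small disc around $s_0$ and put $\hat f^+=f^+\Omega^{-1}$. Suppose that
\begin{equation}\label{conv}
\Psi=\tilde\Psi+\omega f,\qquad \varkappa=\omega\Omega,
\end{equation}
where $\omega$ is a real row. By (\ref{mout}), the equations $d\omega=\{\Psi\hat f^+\}$ and $d\varkappa=\{\tilde\Psi f^+\}$ are equivalent. When they hold,
$$
\db\Psi-b\bar\Psi=\db\tilde\Psi-\tilde b\,\overline{\tilde\Psi}.
$$

Let $\Psi$ be admissible. By (\ref{res1}) and Lemma~\ref{l2}, each $\hat f_j^+$ is an admissible dual solution. Thus $(f^+[p^+]\Omega^{-1})_j\equiv h(p^+,\beta^{(j)})$ for some real packets $\beta^{(j)}$ and all $p^+$. By Lemma~\ref{l3}, the form $\{\Psi\hat f^+\}$ has a real primitive $\omega$ with $\omega_j\equiv h(\beta^+,\beta^{(j)})$. Hence $\omega\equiv f^+[\beta^+]\Omega^{-1}$, and $\varkappa$ is smooth. By (\ref{res2}) and (\ref{adm2}), $\omega f\equiv h(\beta^+,e)\equiv\Psi$. So $\tilde\Psi$ is smooth too, and (\ref{image}) holds.

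Conversely, let (\ref{image}) hold. We have $\partial\omega=\Psi\hat f^+$ and $a_{0k}=\tilde a_{0k}+\hat f^+f[e_k]$. Together with (\ref{dpsik}) for $\tilde v$, this gives by induction
$$
\Psi_k=\tilde\Psi_k+\omega f[e_k]=\tilde\Psi_k+\varkappa\,P^+\psi[e_k],
$$
where the smooth functions $\tilde\Psi_k$ are formed with $\tilde a_{0k}$. So $\Psi$ is admissible by Lemma~\ref{l2}.

If $\Psi$ is admissible, then $\Delta\Psi$ is smooth by (\ref{adm}). It remains to prove the converse when $d\Delta(s_0)\ne0$. In this case $n=1$, because $\Omega(s_0)=0$. So $\Omega$ is a local coordinate, and $f\ne0$ by (\ref{mout}).

Let $\Omega\Psi$ be smooth. The closed form $\{\Psi\hat f^+\}$ is $\Omega^{-2}$ times a smooth form. Expanding in powers of $\Omega$, we find a real primitive $\omega=\varkappa_0/\Omega+\nu\log|\Omega|$, with $\varkappa_0$ smooth and $\nu$ constant. Then $\tilde\Psi=S/\Omega-\nu f\log|\Omega|$ with $S$ smooth, and $\tilde\Psi$ solves the equation with the smooth coefficient $\tilde b$ off the contour. The terms of order $\Omega^{-2}$ in this equation show that $S=0$ on the contour. The terms of order $\Omega^{-1}$ then show that $\nu=0$. Thus (\ref{image}) holds.

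Proposition~\ref{pr2} is proved.

\begin{lemma}\label{l4}
An admissible solution on $\Sigma$ which vanishes on a nonempty open set vanishes identically.
\end{lemma}

\noindent\emph{Proof.} By connectedness it suffices to prove this in a small disc around each interior point. Off $\cE$ we use the similarity principle. Near a point of $\cE$ we use (\ref{conv}). Suppose that $\Psi=0$ on a smaller disc, which we may take disjoint from $\cE$. There $\omega$ is constant. Subtracting this constant from $\omega$ keeps $\tilde\Psi$ and $\varkappa$ smooth and makes both vanish on the smaller disc. The similarity principle gives $\tilde\Psi=0$ on the whole disc. Then $d\varkappa=0$, so $\varkappa=0$ and $\Psi=0$. \hfill$\square$

\section{Proofs of Theorems~\ref{t3} and \ref{t1}}\label{s6}

\subsection{Proof of item 1 of Theorem~\ref{t3}}

\begin{lemma}\label{l5}
Let $D$ be smooth and nowhere flat in a plane domain. Let $F$ be holomorphic where $D\ne0$, and suppose that $DF$ extends smoothly to the domain. Then $F$ extends meromorphically to the domain.
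\end{lemma}

\noindent\emph{Proof.} Consider a point of the domain, say $s=0$. Let the lowest homogeneous term of the Taylor series of $D$ have degree $l$, and let $\bar s^j$ be the highest power of $\bar s$ in this term. Then
$$
\db^jD=c\,s^{l-j}+O(|s|^{l-j+1}),\qquad c\ne0.
$$
On the dense set $\{D\ne0\}$ near $0$ we have $F=\db^j(DF)/\db^jD$. The right-hand side is smooth in a punctured disc, and is holomorphic there by density. It is $O(|s|^{j-l})$, so it has at most a pole at $0$. \hfill$\square$

\medskip
Let $v_1$, $v_2$ have the same data, and let $v_1$ satisfy (\ref{H}). By Proposition~\ref{pr1}, so does $v_2$. Hence some arc of $T$ is free of zeros of $D=\Delta_1\Delta_2$. By Theorem~\ref{t2}, $D$ is not flat at interior points.

We argue by induction on $l\ge0$. Suppose that the $b_{jk}$ of the two potentials agree for $j+k\le l$, and that the $a_{jk}$ agree for $j+k<l$. This is true for $l=0$. Let $j+k=l$, and let $F$ be the difference of the two functions $a_{jk}$. By the first formula of (\ref{rec}), $F$ is holomorphic where $D\ne0$. By Lemma~\ref{l5}, it is meromorphic in $\{t>0\}$.

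Further, $F$ is smooth up to the above arc and vanishes on it. For $E<0$ this follows from (\ref{ab}). For $E>0$ it follows from item 3 of Proposition~\ref{pr1} and the formula
$$
a_{jk}(i\theta)=(-i\partial_{\sigma'})^j(-i\partial_\sigma)^kh_\theta(\sigma',\sigma)\big|_{\sigma'=\sigma=\theta}.
$$
By Schwarz reflection, $F=0$. The other two formulas of (\ref{rec}) now show that the $b_{jk}$ agree for $j+k=l+1$. This completes the induction.

\subsection{Bilinear identity}

\begin{lemma}\label{l6}
Assume (\ref{H}). Let $\Psi$ be admissible on $\Sigma$ and satisfy the boundary condition of Problem~\ref{p2}. If $\cE\subset\{t<t_1\}$, then for all $x'\in\RR^2$
\begin{equation}\label{bil}
\Im\int_0^{2\pi}\Psi(t_1+i\theta)\,\psi^+(x',t_1+i\theta)\,d\theta=0.
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Put $\Psi^+=\psi^+(x',\cdot)$ and $K=h(\beta^+,\beta)$, with packets defined on all of $\Sigma$. By Lemmas~\ref{l2} and \ref{l3}, the form $\rho=\{\Psi\Psi^+\}-dK$ is smooth and closed on $\Sigma$. The function $K$ is single-valued and smooth on the circle $t=t_1$. By Stokes' theorem it therefore suffices to show that $\int_T\rho=0$. Note that on $T$
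$$
\{\Psi\Psi^+\}=i\big(\Psi\Psi^+-\overline{\Psi\Psi^+}\big)\,d\theta.
$$

For $E<0$ this form vanishes and $K$ is smooth on $T$, so $\int_T\rho=0$.

For $E>0$ put $\Phi^+(\sigma)=\varphi(x',\sigma+\pi)$ and
$$
\Phi_\theta^+(\sigma)=\Phi^+(\sigma)+i\int_{I_\theta}h_\theta(\sigma,\tau)\Phi^+(\tau)\,d\tau,\qquad
K_T(\theta)=i\int_{I_\theta}\Phi_\theta(\sigma)\Phi^+(\sigma)\,d\sigma.
$$
By the dual of (\ref{F1}), $\Phi_\theta^+(\theta)=\Psi^+(i\theta)$ and $\Phi_\theta^+(\theta-\pi)=\overline{\Psi^+(i\theta)}$. Differentiating with the help of (\ref{F3}), we obtain
$$
K_T'(\theta)=i\big[\Phi_\theta(\sigma)\Phi_\theta^+(\sigma)\big]_{\sigma=\theta-\pi}^{\sigma=\theta}=i\big(\Psi\Psi^+-\overline{\Psi\Psi^+}\big).
$$
So $\rho=d(K_T-K)$ on $T$ outside the set $\cE\cap T$, which is finite by (\ref{H}). In particular, the periodic function $K_T-K$ is bounded. Its product with $\Delta|_T$ is smooth, and $\Delta|_T$ has only zeros of finite order. Hence $K_T-K$ is smooth on $T$, and $\int_T\rho=0$. \hfill$\square$

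\subsection{Proof of item 2 of Theorem~\ref{t3}}

The function $\psi(x,\cdot)$ solves Problem~\ref{p2} by Lemma~\ref{l2} and (\ref{asym}). For $E>0$ we take $\Phi=\varphi(x,\cdot)$ and use (\ref{F1}).

Let $\Psi$ be the difference of two solutions, and put $\mu=\Psi/e(x,\cdot)$. Then $\mu\to0$ as $t\to\infty$, and $\db\mu=(\bar e/e)\,b\,\bar\mu$. By (\ref{asym}),
$$
4\pi b=\int\exp(2i\xi y_2)\,v\,dx+O(|\lambda|^{-1/2}).
$$
The Fourier transform of $v$ is bounded and square integrable, so $|b|^3|\lambda|$ is integrable with respect to $dt\,d\theta$ for large $t$. This means that, in the variable $1/\lambda$, the equation for $\mu$ has a coefficient in $L^3$ near the origin. By the similarity principle, either $\mu=0$ for large $t$, or
$$
\mu=\lambda^{-l}(c+o(1)),\qquad l\ge1,\quad c\ne0.
$$

Assume the latter. Fix $\delta\in\CC$ and apply (\ref{bil}) at the point $z'=z-\delta\exp(-t_1)$. By (\ref{asym}), as $t_1\to\infty$,
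$$
\exp(lt_1)\int_0^{2\pi}\Psi\psi^+\,d\theta\ \longrightarrow\ c\int_0^{2\pi}\exp\big(-il\theta+\delta\exp(i\theta)\big)\,d\theta=\frac{2\pi c\,\delta^l}{l!}.
$$
So $c\,\delta^l$ is real for all $\delta\in\CC$, which is impossible. Thus $\Psi=0$ for large $t$, and $\Psi=0$ on $\Sigma$ by Lemma~\ref{l4}.

Theorem~\ref{t3} is proved.

\subsection{Proof of Theorem~\ref{t1}}

By Proposition~\ref{pr1}, both potentials satisfy (\ref{H}). By item 1 of Theorem~\ref{t3}, they lead to the same Problem~\ref{p2}. By item 2, their Faddeev eigenfunctions coincide. For large $t$ these have no zeros by (\ref{asym}), and (\ref{recon}) gives $v_1=v_2$.

\section{Proof of Theorem~\ref{t4}}\label{s7}

\subsection{Moutard transforms preserving $b$}

For solutions $u$, $u'$ of (\ref{schr}), let $W(u,u')$ denote a primitive of the closed form $u\,{*du'}-u'\,{*du}$ on $\RR^2$. Let $u_1,\ldots,u_n$ be solutions, and let the primitives be chosen so that the matrix $A_{jk}=W(u_j,u_k)$ is antisymmetric and everywhere invertible. Put $\vartheta_k=\sum_ju_j(A^{-1})_{jk}$. The iterated Moutard transform \cite{AN} is
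$$
v^*=v-\nabla^2\log|\det A|,\qquad \psi^*=\psi-\sum_k\vartheta_kW(u_k,\psi).
$$
It takes solutions $\psi$ for $v$ to solutions $\psi^*$ for $v^*$ at the same energy. Indeed, in both cases below $\det A>0$, and differentiation using $\sum_k\vartheta_ku_k=0$ gives
$$
\nabla^2\sum_k\vartheta_kW(u_k,\psi)=\sum_k(\nabla^2\vartheta_k)W(u_k,\psi)+\psi\,\nabla^2\log\det A.
$$
Taking $\psi=u_j$ shows that the $\vartheta_k$ are solutions for $v^*$, and the claim follows.

Let $\psi$ be the Faddeev eigenfunction at a point $s$ which is not on $T$ and is exceptional for neither potential. We define $W(u_k,\psi)$ by integration from $y_1=-\infty$ along the lines $y_2=\mathrm{const}$. In both cases below $v^*$ satisfies (\ref{class}), $A^{-1}$ is bounded, and
\begin{equation}\label{decay}
(\psi^*-\psi)/|e|=O\big((1+|x|)^{-2}\big).
\end{equation}

We claim that then $b^*=b$. Put $q=v^*\psi^*-v\psi$, so that $(\nabla^2+E)(\psi^*-\psi)=q$. The function $q/|e|$ decreases rapidly. By (\ref{decay}), its Fourier transform divided by the symbol of $|e|^{-1}(\nabla^2+E)|e|$ is square integrable and is the Fourier transform of $(\psi^*-\psi)/|e|$. Hence $\psi^*-\psi=Gq$, and $\psi^*$ is the Faddeev eigenfunction of $v^*$.

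The symbol vanishes at the two points $(0,\pm\xi)$, and its inverse is not square integrable near them. So the Fourier transform of $q/|e|$ vanishes at these points. In particular, $b^*-b=\langle\overline{e^+},q\rangle=0$.

\subsection{Multiple eigenvalue}

Let $u_1$, $u_2$ be linearly independent real eigenfunctions. They decay exponentially together with their gradients. Take $A_{12}=C+W_0$, where $W_0\to0$ at infinity and $C>\sup|W_0|$. Then
$$
v^*=v-2\nabla^2\log(C+W_0).
$$
This potential satisfies (\ref{class}), since $\nabla^2W_0$ is a constant multiple of the Jacobian of $(u_1,u_2)$. We have $|\psi|+|\nabla\psi|=O((1+|x|)|e|)$ by (\ref{g1}) and interior elliptic estimates. So $W(u_k,\psi)=O(|e|)$, and (\ref{decay}) holds.

If $C\ne C'$ gave the same potential, then $\log\big((C+W_0)/(C'+W_0)\big)$ would be bounded and harmonic. Then $W_0$ would be constant, and $u_1\nabla u_2=u_2\nabla u_1$. By unique continuation, $u_1$ and $u_2$ would be proportional. This proves item 1.

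\subsection{Zero energy}

The operator $-d^2/d\tau^2-6\cosh^{-2}\tau$ on $\RR$ has the eigenvalues $-1$ and $-4$. The squares of the two eigenfunctions are linearly independent. By first order perturbation theory and the implicit function theorem, we can cut off this potential far away and add a small $C_0^\infty$ correction so as to keep both eigenvalues. We obtain a real $V\in C_0^\infty(\RR)$ with eigenfunctions $\phi_j$ for the eigenvalues $-j^2$, $j=1,2$, such that $\phi_j=\exp(-j\tau)$ for large $\tau$. Put
$$
v=|z|^{-2}V(\log|z|),\qquad U_j=\phi_j(\log|z|)\,(|z|/z)^j.
$$
Then $v\in C_0^\infty(\RR^2)$. The $U_j$ are smooth solutions of (\ref{schr}) with $E=0$, and $U_j=z^{-j}$ outside a disc.

Take $(u_1,\ldots,u_4)=(U_1,U_2,\bar U_1,\bar U_2)$. We can choose the primitives so that outside this disc
$$
W(U_1,U_2)=C-\frac i3z^{-3},\qquad W(\bar U_1,\bar U_2)=\overline{W(U_1,U_2)},\qquad W(U_j,\bar U_k)=iU_j\bar U_k,
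$$
where $C>0$ is large. The Pfaffian
$$
\mathrm{Pf}\,A=A_{12}A_{34}-A_{13}A_{24}+A_{14}A_{23}
$$
is real and equals $C^2+O(C)$ on $\RR^2$. Outside the disc its last two terms cancel, so that $\mathrm{Pf}\,A=|C-iz^{-3}/3|^2$. The logarithm of this function is harmonic there. Hence $v^*=v-2\nabla^2\log\mathrm{Pf}\,A$ is real, smooth and compactly supported.

At $E=0$ the proof of (\ref{g2}) works for every $t$, so $|\psi|+|\nabla\psi|=O(|e|)$. Also $|u_k|+|\nabla u_k|=O((1+|x|)^{-1})$. Therefore $W(u_k,\psi)=O(|e|(1+|x|)^{-1})$, and (\ref{decay}) holds.

Finally, if $C$ and $C'$ give the same potential, the logarithm of the ratio of the two Pfaffians is bounded and harmonic. So this ratio is constant, which forces $C=C'$. This proves item 2 and completes the proof of Theorem~\ref{t4}.

\end{document}
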